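\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbar}{{d\hspace{-0.05cm}\bar{}\hspace{0.05cm}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}

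\begin{document}
\title[Mellin Operators and Branching Edge Asymptotics]
{Smoothing Mellin Operators and Branching Edge Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schulze and Volpato that smoothing Mellin and Green operators on a wedge are continuous in spaces with variable discrete asymptotics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In a stretched wedge $\R_+\times X\times\Omega\ni(r,x,y)$ the behaviour of a solution to an elliptic equation as $r\to0$ is described by terms $c(x,y)r^{-p(y)}\log^kr$. The exponents come from poles of the inverted conormal symbol. They move with $y$ and may collide, and then the individual terms are no longer smooth in $y$. Rempel and Schulze \cite{RS}, and Schulze \cite{S88}, \cite{S91}, expressed such asymptotics by smooth families of analytic functionals. The case $\dim X=0$ is treated in \cite{S94}, see also Bennish \cite{B}. For arbitrary $X$, Schulze and Volpato \cite{SV} introduced edge spaces with variable discrete asymptotics. Their main result says that for every smoothing Mellin symbol $m$ of the edge calculus and every asymptotic type $\cP$ there is a type $\cQ$ such that
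\begin{equation}\label{main}
\Op(m):\cW^s_\comp(\Omega,\cK^{s,\gamma}_\cP(X^\wedge))\to
\cW^{s-\mu}_\loc(\Omega,\cK^{\infty,\gamma-\mu}_\cQ(X^\wedge))
\end{equation}
is continuous for all $s\in\R$. This is Theorem 2.14 of \cite{SV}, and Theorem 2.13 is its companion for Green symbols (we leave the introduction of \cite{SV} out of the section count). The singular functions were studied further by Schulze and Tepoyan \cite{ST}. Krainer and Mendoza \cite{KM} approach branching in a different way, through a vector bundle of traces. We know of no proof of \eqref{main} other than the original one, although we have not been able to consult the later article \cite{HST}.

The obstacle is that a singular function is itself given by a pseudo-differential operator with $y$-dependent symbol. Applying $\Op(m)$ produces a composition, and the remainder in the composition formula mixes exponents from different points of the edge. In \cite{SV} this is overcome by tensor product expansions, a calculus of Green remainders, pseudo-locality, and estimates for oscillatory integrals with values in symbol spaces.

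None of these is needed here. The only factors of $m$ that are non-local in $y$ are the cut-off functions $\omega(r[\eta])$. They can be removed up to flat terms, if one passes for a moment from the spaces $\cK^{s,\gamma}$ to the spaces $\cH^{s,\gamma}$. What is left acts pointwise in $y$. It may therefore be applied to \emph{any} amplitude representing the argument, instead of its Fourier transform. We take an amplitude that displays the asymptotics, and Cauchy's theorem finishes the proof. This exchange of amplitudes, formula \eqref{exchange}, is the new step. It treats all summands of $m$ alike, gives $\cQ$ explicitly, and does not use the theorem on Green symbols.

The other ingredients are known. The shift of the weight line goes back to Kondratyev \cite{K}; we use it, and the closed graph theorem, as in \cite{SV}. That the cut-off in a singular function only matters up to flat terms is observed in \cite{SV} and \cite{ST}. Lemma \ref{amp} rests on the usual proof of Sobolev continuity. Lemma \ref{poles} is a version of \cite[Section 1.1.5, Theorem 6]{S91}; we prove it, since we need a resulting type that is independent of the function. From the literature we only take the definitions and elementary properties of cone and edge spaces without asymptotics, cf.\ \cite{S98}.

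Section 1 fixes the notation for amplitudes, asymptotic types and symbols. Section 2.1 describes the spaces with asymptotics and their topology, and the two continuity theorems are proved in Section 2.2.

\section{Symbols with variable asymptotics}

\subsection{Weighted spaces and amplitudes}
Let $X$ be a closed manifold of dimension $n$, $X^\wedge=\R_+\times X$, and let $\Omega\subseteq\R^q$ be open. The letter $U$ stands for relatively compact open subsets of $\Omega$. A cut-off function is an $\omega\in C_0^\infty(\overline{\R}_+)$ equal to $1$ near $0$, and $[\eta]$ is a smooth positive function equal to $|\eta|$ for $|\eta|\ge1$. We write $Mu(z)=\int_0^\infty r^{z-1}u(r)dr$, $\Gamma_c=\{\re z=c\}$, $\dbar z=(2\pi i)^{-1}dz$ and $\dbar\eta=(2\pi)^{-q}d\eta$.

It is convenient to label the cone spaces by their weight lines:
$$\cH^t_c:=\cH^{t,(n+1)/2-c}(X^\wedge),\qquad \cK^t_c:=\cK^{t,(n+1)/2-c}(X^\wedge).$$
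Thus $u\in\cH^t_c$ means that $r^cu\in H^t(\R\times X)$ in the variables $(\log r,x)$, and $\cK^t_c=\omega\cH^t_c+(1-\omega)H^t_{\mathrm{cone}}(X^\wedge)$. The smaller $c$ is, the flatter the functions are at $r=0$. For $t=\infty$ we take projective limits, here and below. If $c\le d$, the functions $r^{d-c}\omega$ and $r^{c-d}(1-\omega)$ are bounded together with all their $r\partial_r$-derivatives. Hence $\cK^t_c\hookrightarrow\cK^t_d$, and the multiplications
\begin{equation}\label{cut}
\omega:\cH^t_c+\cK^t_c\to\cH^t_d\cap\cK^t_d,\qquad
1-\omega:\cH^t_d\to\cH^t_c,\qquad 1-\omega:\cK^t_d\to\cK^t_c
\end{equation}
are continuous, the last one for arbitrary $c,d$. Writing $u=\omega u+(1-\omega)u$ we obtain
\begin{equation}\label{HK}
\cH^t_c\cap\cK^t_d\hookrightarrow\cK^t_c,\qquad
\cK^t_c\cap\cH^t_d\hookrightarrow\cH^t_c\qquad(c\le d).
\end{equation}

Let $H$ be one of these spaces. It carries the strongly continuous group $\kappa_\lambda u(r,x)=\lambda^{(n+1)/2}u(\lambda r,x)$, and $\|\kappa_\lambda\|\le C\max(\lambda,\lambda^{-1})^N$ for some $N$. Set $\hat H^s(H):=L^2(\R^q,[\eta]^{2s}d\eta;H)$. The edge space $\cW^s(\R^q,H)$ consists of all $u$ with
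$$a_u(\eta):=\kappa_{[\eta]}^{-1}\hat u(\eta)\in\hat H^s(H),$$
and it has the usual versions $\cW^s_\loc$ and $\cW^s_\comp$. We regard their elements as distributions in $(r,x,y)$. The inclusions \eqref{HK} carry over to the spaces $\cW^s_\loc$, by applying them to $a_{\varphi u}(\eta)$ for test functions $\varphi(y)$. By an \emph{amplitude} we mean an element of
$$A^s(U,H):=C^\infty(U,\hat H^s(H)).$$

\begin{lem}\label{amp}
The formula
$$I(a)(y):=\lim_{R\to\infty}\int_{|\eta|<R}e^{iy\eta}\kappa_{[\eta]}a(y,\eta)\,\dbar\eta$$
defines a continuous map $I:A^s(U,H)\to\cW^s_\loc(U,H)$, with $I(a_u)=u$ and $D_y^\alpha I(a)=I((\eta+D_y)^\alpha a)$. If $B\in C^\infty(U,\cL(H,\tilde H))$ satisfies $B\kappa_\lambda=\lambda^{-\nu}\kappa_\lambda B$ for all $\lambda>0$, then
\begin{equation}\label{pointwise}
I([\eta]^{-\nu}Ba)=B\,I(a).
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $a$ vanishes for large $|\eta|$. Then $I(a)$ is an ordinary integral, smooth in $y$, and the identities are clear. For $\varphi\in C_0^\infty(U)$ let $b(\xi)$ be the Fourier transform of $\varphi a$ in $y$, a Schwartz function with values in $\hat H^s(H)$. We have $\varphi I(a)=\int e^{iy\xi}F^{-1}_{\eta\to y}(\kappa_{[\eta]}b(\xi))\,\dbar\xi$. By Peetre's inequality, multiplication by $e^{iy\xi}$ has norm at most $C\langle\xi\rangle^{|s|+N}$ in $\cW^s(\R^q,H)$. Therefore
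$$\|\varphi I(a)\|_{\cW^s(\R^q,H)}\le C\int\langle\xi\rangle^{|s|+N}\|b(\xi)\|_{\hat H^s(H)}\,d\xi,$$
which is a continuous semi-norm of $a$. A general $a$ is the limit in $A^s(U,H)$ of its truncations to $|\eta|<R$, and all assertions follow by passing to the limit.
\end{proof}

As usual, $S^\varrho(U\times\R^q;H,\tilde H)$ is the space of smooth operator functions $p(y,\eta)$ with $\|\kappa_{[\eta]}^{-1}(D_y^\alpha D_\eta^\beta p)\kappa_{[\eta]}\|\le C_{\alpha\beta}[\eta]^{\varrho-|\beta|}$, locally uniformly in $y$. For such a symbol
\begin{equation}\label{Op}
\Op(p)u=\int e^{iy\eta}p(y,\eta)\hat u(\eta)\,\dbar\eta=I\big(\kappa_{[\eta]}^{-1}\,p\,\kappa_{[\eta]}a_u\big),
\end{equation}
so that $\Op(p):\cW^s(\R^q,H)\to\cW^{s-\varrho}_\loc(U,\tilde H)$ is continuous.

\subsection{Families of meromorphic functions}
We record poles by divisors, that is, by discrete sets of points in $\C$ with positive integer multiplicities. A pair $(p,l)$ of \cite{SV} is the point $p$ with multiplicity $l+1$. In a sum of divisors the multiplicities are added, $\cD|_V$ is the part of $\cD$ lying in $V\subseteq\C$, and $T^a\cD$ is obtained by moving each point $p$ to $p+a$.

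Let $\cD=(\cD(y))_{y\in\Omega}$ be a family of divisors. A family of meromorphic functions $h(y,\cdot)$ is \emph{subordinate} to $\cD$ if its pole divisor is at most $\cD(y)$ for each $y$. We call $\cD$ \emph{locally bounded} if, locally in $y$, its points and its total multiplicity are bounded. A line $\Gamma_c$ is \emph{free} for $\cD$ at $y_0$ if some strip $\{|\re z-c|<\delta\}$ contains no point of $\cD(y)$ for $y$ near $y_0$. These $c$ form an open set.

From now on we fix $\gamma,\mu\in\R$ and a finite interval $\Theta=(\vartheta,0]$, and put
$$\sigma:=(n+1)/2-\gamma,\qquad S_\sigma:=\{\sigma+\vartheta<\re z<\sigma\}.$$
The weight $\gamma-\mu$ then corresponds to $\sigma+\mu$.

\begin{defn}\label{types}
Consider families of divisors whose free lines at each point of $\Omega$ are dense. Such a family $\cR$ is a \emph{Mellin asymptotic type} if its part in every vertical strip of finite width is locally bounded. Such a family $\cP$ is an \emph{asymptotic type} associated with $(\gamma,\Theta)$ if each $\cP(y)$ is finite and lies in $S_\sigma$, the line $\Gamma_\sigma$ is free at every point, and $\cP|_{\{\re z\ge c\}}$ is locally bounded for every $c>\sigma+\vartheta$.
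\end{defn}

No continuity in $y$ is required. Locally finite sums of types are types, since finite intersections of dense open sets are dense.

\begin{rem}\label{reading}
These are the variable discrete types of \cite[Definitions 1.4 and 1.22]{SV}, with one convention made explicit. There the points in a strip widened by a margin $\varepsilon_i$ must stay, locally in $y$, in a compact part of the widened strip. We understand that the margins can be taken as small as desired, which amounts to the density of free lines. This is how the condition is used in \cite{SV}, both to define the Mellin edge symbols and to choose the contours in the proof of Theorem 2.14; we do not consider families without such gaps. Density is automatic when the set $\{(y,p):p\in\cD(y)\}$ is closed, as it is for inverted conormal symbols. In the same way, a weight line ``without poles'' means a free line. Otherwise poles such as $\sigma-|y|^2$, $y\ne0$, would be admitted, and no asymptotic type contains them.
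\end{rem}

Let $E$ be a Fr\'echet space, and let $\cA(\cdot,E)$ denote holomorphic functions with values in $E$. For compact $K\subset\C$ let $\cZ_\cD(U,K,E)$ be the space of all $h\in C^\infty(U,\cA(\C\setminus K,E))$ which extend, for each $y$, to meromorphic functions on $\C$ subordinate to $\cD$. It only depends on $\cD|_K$.

\begin{lem}\label{poles}
Let $\cD$ be locally bounded.
\begin{itemize}
\item[(i)] $\cZ_\cD(U,K,E)$ is closed in $C^\infty(U,\cA(\C\setminus K,E))$.
\item[(ii)] There is a locally bounded $\cD'\ge\cD$, depending only on $\cD$, such that every $\partial_{y_i}$ maps $\cZ_\cD(U,K,E)$ to $\cZ_{\cD'}(U,K,E)$. Each point of $\cD'(y)$ is a limit of points of $\cD(y_k)$ for some sequence $y_k\to y$. In particular, free lines remain free.
\item[(iii)] If all poles of $h\in\cZ_\cD(U,K,E)$ lie in a compact set $K'$, then $h\in\cZ_\cD(U,K',E)$.
\end{itemize}
\end{lem}
\begin{proof}
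Let $P_y$ be the monic polynomial with zero divisor $\cD(y)$. Subordination means that $P_yh(y)$ is entire. By the maximum principle, entire functions that converge in $\cA(\C\setminus K,E)$ converge in $\cA(\C,E)$. This proves (i).

Every sequence $y_k\to y$ has a subsequence along which the $P_{y_k}$ have the same degree and converge to a monic polynomial. For each $y$ and each coordinate vector $\mathbf e_i$ fix numbers $0\ne t_k\to0$ such that $P_{y+t_k\mathbf e_i}\to P_{y,i}$ in this sense. The entire functions
\begin{equation}\label{quot}
P_y\,P_{y+t_k\mathbf e_i}\,\frac{h(y+t_k\mathbf e_i)-h(y)}{t_k}
\end{equation}
converge off $K$ to $P_yP_{y,i}\,\partial_{y_i}h(y)$, which is therefore entire. So (ii) holds with the zero divisor of $P_y\prod_iP_{y,i}$ as $\cD'(y)$.

For (iii) replace $\cD$ by $\cD|_{K'}$. The polynomials in \eqref{quot} and their limits then have no zeros off $K'$. Dividing by them, we see that the difference quotients converge to $\partial_{y_i}h(y)$ in $\cA(\C\setminus K',E)$. This applies to a subsequence of any sequence $t_k\to0$, so the partial derivatives exist in that space. The same argument for $P_yP_{y_k}(h(y_k)-h(y))$ gives continuity. Since $\cD'$ also lies in $K'$, we can iterate.
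\end{proof}

We write $\cD^{(l)}$ for the $l$-th iterate of $\cD\mapsto\cD'$, and $\cD^{(0)}=\cD$ for any family. For $h\in\cZ_\cD(U,K,E)$ and a counter-clockwise curve $C$ around $K$ set
\begin{equation}\label{sing}
e(h)(y,r):=\omega(r)\int_Cr^{-z}h(y,z)\,\dbar z .
\end{equation}
In the notation of \cite{SV} this is $\omega(r)\langle\delta_h(y),r^{-z}\rangle$. Call a function of $(y,z)$ \emph{rapidly decreasing} if it is $O(|z|^{-\infty})$ as $|\operatorname{Im}z|\to\infty$, with all $y$-derivatives and locally uniformly in $(y,\re z)$. The function $\Phi:=M\omega=-z^{-1}M(r\partial_r\omega)$ is rapidly decreasing, and $\Phi-1/z$ is entire. To the right of $C$ we have $Me(h)(y,z)=\int_C\Phi(z-w)h(y,w)\,\dbar w$. By Cauchy's formula this continues to $\C\setminus K$, and
\begin{equation}\label{Me}
Me(h)-h\in C^\infty(U,\cA(\C,E)),\qquad Me(h)\ \text{is rapidly decreasing}.
\end{equation}

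\subsection{Mellin and Green symbols}
The next two definitions are \cite[Definitions 1.6 and 1.23]{SV}, without the conditions on finite ranks and on adjoints, which we do not need.

\begin{defn}\label{mellin}
A \emph{smoothing Mellin symbol} of type $\cR$ is a family $f(y,z)$ of meromorphic $L^{-\infty}(X)$-valued functions, subordinate to $\cR$, with the following property. For every $U$ and every open vertical strip $S$ of finite width, $f=Me(h)+f_0$, where $h\in\cZ_\cD(U,K,L^{-\infty}(X))$ for some $K$ and some locally bounded $\cD$, and $f_0\in C^\infty(U,\cA(S,L^{-\infty}(X)))$ is rapidly decreasing.
\end{defn}

By \eqref{Me} and Lemma \ref{poles} (iii), $f$ is rapidly decreasing, and it is smooth in $(y,z)$ outside the closure of its set of poles. If $\Gamma_c$ is free at all points of $U$, Plancherel's theorem shows that
$$\op_c(f)(y)v:=\int_{\Gamma_c}r^{-z}f(y,z)Mv(z)\,\dbar z$$
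defines an element of $C^\infty(U,\cL(\cH^t_c,\cH^{t'}_c))$ for all $t,t'$. It commutes with $\kappa_\lambda$. A \emph{smoothing Mellin symbol of the edge calculus} is a locally finite sum of terms
\begin{equation}\label{m}
\begin{gathered}
m(y,\eta)=\omega(r[\eta])\,r^{j-\mu}\op_\tau(f)(y)\,\eta^\alpha\,\tilde\omega(r[\eta]),\\
j\in\N,\qquad|\alpha|\le j,\qquad\sigma\le\tau\le\sigma+j.
\end{gathered}
\end{equation}
Here $\omega,\tilde\omega$ are cut-off functions, and $f$ is of a type $\cR$ for which $\Gamma_\tau$ is everywhere free. The partitions of unity that appear in \cite{SV} are absorbed in $f$, with $\cR(y):=0$ off their supports. Since
\begin{equation}\label{conj}
\kappa_{[\eta]}^{-1}\,m\,\kappa_{[\eta]}=[\eta]^{\mu-j}\eta^\alpha\,\omega\,r^{j-\mu}\op_\tau(f)\,\tilde\omega,
\end{equation}
relations \eqref{cut} and \eqref{Op} show that $\Op(m)$ is continuous as a map
\begin{equation}\label{plain}
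\cW^s_\comp(\Omega,\cK^t_\sigma)\to\cW^{s-\mu}_\loc(\Omega,\cK^\infty_{\tau+\mu-j})\hookrightarrow\cW^{s-\mu}_\loc(\Omega,\cK^\infty_{\sigma+\mu}).
\end{equation}

For Green symbols of order $\varrho$ we use the Fr\'echet space
$$G:=S^{\varrho+n+1}_{\mathrm{cl}}\big(\R^q,\;C^\infty(X)\hat\otimes_\pi\cK^{\infty,-\gamma;\infty}(X^\wedge)\big)$$
of classical symbols with values in kernels, where $\cK^{\infty,-\gamma;\infty}=\bigcap_{l}\langle r\rangle^{-l}\cK^{l,-\gamma}$. Integration against $(r')^ndr'dx'$ pairs these kernels continuously with every $\cK^t_\sigma$. We denote this $C^\infty(X)$-valued pairing by $\langle\cdot,\cdot\rangle$.

\begin{defn}\label{green}
Let $\cQ$ be an asymptotic type associated with $(\gamma-\mu,\Theta)$. A \emph{Green symbol} of order $\varrho$ and type $\cQ$ is a $g\in\bigcap_tS^\varrho(\Omega\times\R^q;\cK^t_\sigma,\cK^\infty_{\sigma+\mu})$ with the following property. For every $U$ and $c>\sigma+\mu+\vartheta$ there are a compact $K\subset S_{\sigma+\mu}$ and a $k\in\cZ_\cQ(U,K,G)$ such that $g-g_k\in\bigcap_tS^\varrho(U\times\R^q;\cK^t_\sigma,\cK^\infty_c)$, where
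$$g_k(y,\eta)v:=\omega(r[\eta])\int_C(r[\eta])^{-z}\big\langle k(y,z,\eta;x,r'[\eta],x'),v(r',x')\big\rangle\,\dbar z .$$
\end{defn}

\section{Branching asymptotics in edge spaces}

\subsection{Singular functions and flat remainders}
The coefficients of the asymptotics lie in $E^s:=C^\infty(X,\hat H^s(\C))=\bigcap_t\hat H^s(H^t(X))$. We abbreviate $\cZ^s_\cD(U,K):=\cZ_\cD(U,K,E^s)$. If $K\subset\{\re z<d\}$, the curve in \eqref{sing} can be chosen in this half-plane, and we obtain a continuous map
\begin{equation}\label{eamp}
e:\cZ^s_\cD(U,K)\to A^s(U,\cH^\infty_d\cap\cK^\infty_d).
\end{equation}

\begin{defn}\label{spaces}
Let $\cP$ be an asymptotic type associated with $(\gamma,\Theta)$, and let $s\in\R$, $t\in\R\cup\{\infty\}$. Then $\cW^s_\loc(\Omega,\cK^{t,\gamma}_\cP)$ consists of all $u\in\cW^s_\loc(\Omega,\cK^t_\sigma)$ such that for every $U$ and $c>\sigma+\vartheta$ there is a compact $K\subset S_\sigma$ with
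\begin{equation}\label{dec}
u|_U\in Ie\big(\cZ^s_\cP(U,K)\big)+\cW^s_\loc(U,\cK^t_c).
\end{equation}
The elements with compact support in $\Omega$ form $\cW^s_\comp(\Omega,\cK^{t,\gamma}_\cP)$.
\end{defn}

This is \cite[Definition 2.4]{SV}; the additional small gain of weight required there makes no difference, because $c$ is arbitrary. The choice of $\omega$ is irrelevant, since changing it alters $e(h)$ by an element of $A^s(U,\cK^\infty_c)$ for every $c$. Moreover, $\varphi Ie(h)=Ie(\varphi h)$ for $\varphi\in C_0^\infty(U)$. By a partition of unity it thus suffices to verify \eqref{dec}, at each $y_0$, for values of $c$ arbitrarily close to $\sigma+\vartheta$ and a neighbourhood $U$ of $y_0$ that may depend on $c$.

Call $(U,c,K)$ \emph{adapted} to $\cP$ if $c>\sigma+\vartheta$ and $K\subset\{c<\re z<\sigma\}$ is a compact set which, for some $\delta>0$, contains all points of $\cP(y)$, $y\in U$, with real part $>c-\delta$. Every line $\Gamma_c$, $c>\sigma+\vartheta$, that is free at $y_0$ belongs to an adapted triple with $y_0\in U$ (where $K=\emptyset$ if $c\ge\sigma$).

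\begin{prop}\label{frechet}
Every $u\in\cW^s_\loc(\Omega,\cK^{t,\gamma}_\cP)$ satisfies \eqref{dec} for all adapted triples. The space $\cW^s_\loc(\Omega,\cK^{t,\gamma}_\cP)$ has exactly one Fr\'echet topology in which it is continuously embedded in $\cW^s_\loc(\Omega,\cK^t_\sigma)$.
\end{prop}
\begin{proof}
Let $(U,c,K)$ be adapted, and let $Ie(h)$ be a singular part of $u$ for $U$ and $c$. The poles of $h$ lie in $K\cup K_-$ for a compact $K_-\subset\{\re z<c\}$, and $h$ is smooth off this set by Lemma \ref{poles} (iii). The sums $h_+$ and $h_-$ of its principal parts in $K$ and $K_-$ are Cauchy integrals of $h$, so $h_+\in\cZ^s_\cP(U,K)$ and $h_-\in\cZ^s_\cP(U,K_-)$. Now $e(h)=e(h_+)+e(h_-)$, and $Ie(h_-)\in\cW^s_\loc(U,\cK^t_c)$ by \eqref{eamp}.

By Lemmas \ref{amp} and \ref{poles} (i) the sum in \eqref{dec} is a quotient of a product of two Fr\'echet spaces by a closed subspace, hence Fr\'echet. Choose countably many adapted triples such that, for every $c_0>\sigma+\vartheta$, the sets $U$ of those with $c<c_0$ cover $\Omega$. Restriction identifies our space with a closed subspace of the product of $\cW^s_\loc(\Omega,\cK^t_\sigma)$ and the corresponding sums. This gives the topology, and the closed graph theorem gives its uniqueness.
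\end{proof}

By uniqueness this is the topology of \cite{SV}. The space $\cW^s_\comp(\Omega,\cK^{t,\gamma}_\cP)$ is the inductive limit of the closed subspaces with support in a fixed compact set.

\begin{rem}\label{graph}
Suppose an operator is continuous from a space $\cW_\comp$ to a space $\cW_\loc$, both without asymptotics. If it maps the first space, or a subspace with asymptotics, into a subspace with asymptotics, then it is continuous in that sense as well. Indeed, for each fixed compact support it is a map between Fr\'echet spaces with closed graph.
\end{rem}

\subsection{Continuity of Green and Mellin operators}

\begin{thm}\label{thmG}
Let $g$ be a Green symbol of order $\varrho$ and type $\cQ$. Then
$$\Op(g):\cW^s_\comp(\Omega,\cK^{t,\gamma})\to\cW^{s-\varrho}_\loc(\Omega,\cK^{\infty,\gamma-\mu}_\cQ)$$
is continuous for all $s,t\in\R$.
\end{thm}
\begin{proof}
Let $u$ be given, and let $U,c,K,k$ be as in Definition \ref{green}. The linear map
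$$L:G\to E^{s-\varrho},\qquad (Lp)(\eta):=[\eta]^{-n-1}\langle p(\eta),a_u(\eta)\rangle,$$
is continuous and independent of $(y,z)$, so $Lk\in\cZ^{s-\varrho}_\cQ(U,K)$. Taking $r'[\eta]$ as the variable of integration in $g_k$ gives $\kappa_{[\eta]}^{-1}g_k\kappa_{[\eta]}a_u=e(Lk)$. By \eqref{Op},
$$\Op(g)u-Ie(Lk)=\Op(g-g_k)u\in\cW^{s-\varrho}_\loc(U,\cK^\infty_c).$$
This is \eqref{dec}, and Remark \ref{graph} yields the continuity.
\end{proof}

\begin{thm}\label{thmM}
Let $m$ be a smoothing Mellin symbol of the edge calculus and $\cP$ an asymptotic type associated with $(\gamma,\Theta)$. There is an asymptotic type $\cQ$ associated with $(\gamma-\mu,\Theta)$ such that
$$\Op(m):\cW^s_\comp(\Omega,\cK^{t,\gamma}_\cP)\to\cW^{s-\mu}_\loc(\Omega,\cK^{\infty,\gamma-\mu}_\cQ)$$
is continuous for all $s,t\in\R$. For a single term \eqref{m} one can take
\begin{equation}\label{Q}
\cQ=T^{\mu-j}\big((\cR+\cD)|_V\big),
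\end{equation}
where $V:=\{\sigma+\vartheta+j<\re z<\tau\}$ and $\cD:=(\cP|_V)^{(|\alpha|)}$.
\end{thm}
\begin{proof}
By \eqref{plain} and Remark \ref{graph} we only have to show that $\Op(m)u$ has asymptotics of type $\cQ$, and by adding types we may assume that $m$ is a single term. Put $\nu:=j-\mu$.

If $j=0$ then $\cD=\cP$, and if $j\ge1$ then $\cP|_V$ is locally bounded, so that Lemma \ref{poles} (ii) defines $\cD$. In both cases $\cQ$ has the finiteness and boundedness properties of Definition \ref{types}, and it lies in $V-\nu\subseteq S_{\sigma+\mu}$. Lines free for both $\cR$ and $\cP$ are translated into free lines for $\cQ$. Among them is $\Gamma_\tau$, and $\tau-\nu\le\sigma+\mu$, so $\Gamma_{\sigma+\mu}$ is free. Thus $\cQ$ is an asymptotic type.

If $V=\emptyset$, then $\tau-\nu\le\sigma+\mu+\vartheta$ and \eqref{plain} is already the assertion. Otherwise fix $y_0\in\Omega$ and a line $\Gamma_c\subset V$ that is free at $y_0$ for $\cP$ and $\cR$. Such lines come arbitrarily close to the left boundary of $V$. It is therefore enough to decompose $\Op(m)u$ on some neighbourhood $U$ of $y_0$, with a remainder in
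$$\mathcal F:=\cW^{s-\mu}_\loc(U,\cK^\infty_{c-\nu}).$$
Set $B(y):=r^\nu\op_\tau(f)(y)$. Then $B\kappa_\lambda=\lambda^{-\nu}\kappa_\lambda B$, and
$$\tilde B:=[\eta]^{-\nu}B:A^{s-j}(U,\cH^t_\tau)\to A^{s-\mu}(U,\cH^\infty_{\tau-\nu}).$$
With $v:=D_y^\alpha u\in\cW^{s-j}(\R^q,\cK^t_\sigma)$, formulas \eqref{Op} and \eqref{conj} read
\begin{equation}\label{start}
\Op(m)u=I(\omega\tilde Ba_0),\qquad a_0:=\tilde\omega a_v\in\hat H^{s-j}(\cH^t_\tau).
\end{equation}

\emph{A second amplitude for $I(a_0)$.} Choose an adapted triple $(U,c,K)$ with $y_0\in U$; then $K\subset V$. By Proposition \ref{frechet} we have $u-Ie(h)\in\cW^s_\loc(U,\cK^t_c)$ for some $h\in\cZ^s_\cP(U,K)$. Differentiating, we get from Lemmas \ref{amp} and \ref{poles} (ii)
$$v-Ie(h_1)\in\cW^{s-j}_\loc(U,\cK^t_c),\qquad h_1:=(\eta+D_y)^\alpha h\in\cZ^{s-j}_\cD(U,K).$$
By \eqref{cut}, $v-I(a_0)=I((1-\tilde\omega)a_v)$ also lies in $\cW^{s-j}_\loc(U,\cK^t_c)$, and hence so does
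$$w:=I(a_0)-Ie(h_1).$$
Both terms of $w$ belong to $\cW^{s-j}_\loc(U,\cH^t_\tau)$. Thus \eqref{HK} gives $w\in\cW^{s-j}_\loc(U,\cH^t_c\cap\cH^t_\tau)$. Take $\varphi\in C_0^\infty(U)$ equal to $1$ near $y_0$, and put
$$b:=a_{\varphi w}\in\hat H^{s-j}(\cH^t_c\cap\cH^t_\tau),\qquad a:=e(h_1)+b.$$
After shrinking $U$ we have $I(a)=I(a_0)$ on $U$.

\emph{Exchange of the amplitudes.} By \eqref{pointwise}, $I(\tilde B(a_0-a))=B\,I(a_0-a)=0$ on $U$. In other words,
\begin{equation}\label{exchange}
I\big(\omega\tilde B(a_0-a)\big)=-I\big((1-\omega)\tilde B(a_0-a)\big).
\end{equation}
By \eqref{cut} the left side lies in $\cW^{s-\mu}_\loc(U,\cK^\infty_{\tau-\nu})$ and the right side in $\cW^{s-\mu}_\loc(U,\cH^\infty_{c-\nu})$. By \eqref{HK} both lie in $\mathcal F$. So \eqref{start} becomes
$$\Op(m)u\equiv I(\omega\tilde Ba)\mod\mathcal F.$$

\emph{Shift of the weight line.} Cauchy's theorem, in the form of Lemma \ref{residue} below, gives, on a possibly smaller $U$,
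$$\omega\op_\tau(f)a=e(h_2)+\omega b_2,\qquad h_2\in\cZ^{s-j}_{\cR+\cD}(U,K'),\quad b_2\in A^{s-j}(U,\cH^\infty_c),$$
with a compact $K'\subset V$. Multiply this by $[\eta]^{-\nu}r^\nu$. The left side becomes $\omega\tilde Ba$, and the last term becomes an element of $A^{s-\mu}(U,\cK^\infty_{c-\nu})$. The term $e(h_2)$ becomes $e(h_3)$, where
$$h_3(y,z):=[\eta]^{-\nu}h_2(y,z+\nu)\in\cZ^{s-\mu}_\cQ(U,K'-\nu).$$
Hence $\Op(m)u-Ie(h_3)\in\mathcal F$, as required.
\end{proof}

It remains to justify the use of Cauchy's theorem, in which $y$ and $\eta$ are mere parameters.

\begin{lem}\label{residue}
Let $f$ be a smoothing Mellin symbol of type $\cR$. Let $c<\tau$, assume that $\Gamma_c$ and $\Gamma_\tau$ are free for $\cR$ at $y_0\in U$, and put $S:=\{c<\re z<\tau\}$. Let $a=e(h)+b$, where $h\in\cZ^s_\cD(U,K)$, $K\subset S$, and $b\in\hat H^s(\cH^t_c\cap\cH^t_\tau)$. Then, after shrinking $U$ around $y_0$,
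$$\omega\op_\tau(f)a=e(h')+\omega b'$$
with a compact $K'\subset S$, $h'\in\cZ^s_{\cR+\cD}(U,K')$ and $b'\in A^s(U,\cH^\infty_c)$.
\end{lem}
\begin{proof}
Shrink $U$ so that both lines are free on $U$ and a closed rectangle $K'\subset S$ contains $K$ and all points of $\cR(y)|_S$, $y\in U$. Let $C\subset S$ surround $K'$.

For $z\in S$ the functions $\omega r^{z-c}$ and $(1-\omega)r^{z-\tau}$ are Schwartz functions of $\log r$, holomorphic in $z$. Pairing them with $r^cb$ and $r^\tau b$, respectively, and adding, we obtain $Mb\in\cA(S,\hat H^s(H^t(X)))$, depending continuously on $b$. Since $f$ is smoothing on $X$, \eqref{Me} shows that $fMa$ belongs to $C^\infty(U,\cA(S\setminus K',E^s))$ and is meromorphic in $S$, subordinate to $\cR+\cD$. We have
\begin{equation}\label{cauchy}
\omega\int_{\Gamma_\tau}r^{-z}fMa\,\dbar z=\omega\int_Cr^{-z}fMa\,\dbar z+\omega\int_{\Gamma_c}r^{-z}fMa\,\dbar z .
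\end{equation}
Indeed, for $b$ in the dense subspace $\hat H^s(\C)\otimes C_0^\infty(X^\wedge)$ the function $fMa$ is holomorphic across both lines and rapidly decreasing, so Cauchy's theorem applies. All three terms are continuous in $b$, with values in $A^s(U,\cH^t_\tau)$, and \eqref{cauchy} follows in general.

The first term on the right is $e(h')$, where $h'$ is the sum of the principal parts of $fMa$ in $S$. Outside $C$ it is given by $h'(y,z)=\int_C(z-w)^{-1}(fMa)(y,w)\,\dbar w$. As $C$ may be taken arbitrarily close to $K'$, we get $h'\in\cZ^s_{\cR+\cD}(U,K')$. Finally, by \eqref{Me} and the assumption on $b$, the restriction of $Ma$ to $\Gamma_c$ is the Mellin transform of some $\tilde a\in A^s(U,\cH^t_c)$. The last integral is therefore $b':=\op_c(f)\tilde a\in A^s(U,\cH^\infty_c)$.
\end{proof}

\end{document}
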